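\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\p{\partial}
\newcommand\m{{\mathfrak m}}
\newcommand\ve{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\1{{\bf 1}}
\newcommand\op[1]{\mathop{\rm #1}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\square$\par\medskip}
\newenvironment{ex}{\par\medskip\noindent\textbf{Example.} }{\par\medskip}

\begin{document}

\title{\bf Normal forms of almost complex structures\\ along pseudoholomorphic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain a normal form, to all orders, of an almost complex structure along a pseudoholomorphic submanifold. It expresses the structure through the Nijenhuis tensor and a series holomorphic in the normal directions, and it converges for real-analytic structures. For a torus in dimension four whose normal bundle satisfies the Brjuno condition we remove the holomorphic series. This gives a unique convergent normal form, extending Arnold's linearization theorem. We also prove Kruglikov's conjecture that a pseudoholomorphic torus with zero self-intersection has a neighborhood foliated by pseudoholomorphic cylinders. The foliation can be made $C^k$ for every finite $k$, but in general not $C^\infty$.
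\end{abstract}

\section*{Introduction}

Let $(M,J)$ be a smooth almost complex manifold with Nijenhuis tensor
$$N_J(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y],$$
and let $L\subset M$ be a pseudoholomorphic (PH) submanifold with normal bundle $E$. Kruglikov constructed canonical almost complex structures on $E$ and used them to bring the 1-jet of $J$ along $L$ to the form $J_0+J_0N_J(r,A\cdot)$ \cite[Theorems 19, 20]{K}. Here $r$ is the radial vector field, and $A$ equals $\frac12$ on $TL$ and $\frac14$ on the normal directions. In this paper we pass from 1-jets to germs.

Normal forms of higher order were known at a point, as formal series \cite{K1,P,Z}. The closest to ours is that of Zaitsev \cite{Z}, in which all complex lines through the origin are PH. We impose his condition in each fiber of $E$. In \S\ref{s1} we show that it can be achieved formally, analytically, and in every class $C^k$ with $k$ finite, but not always in the class $C^\infty$. The convergence appears to be new even when $L$ is a point.

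The main result is Theorem~\ref{main} in \S\ref{s2}. It gives an exact formula for $J$ in terms of $N_J(r,\cdot)$ and a series $\kappa$ holomorphic along the fibers, and it identifies the free data. Kruglikov's formula is its first order part, up to a term $\kappa_1$ which cannot be omitted in general. We deduce an equivalence criterion for jets of any order.

Arnold \cite{A1} proved that a neighborhood of an elliptic curve in a complex surface is linearizable if the normal bundle is flat and Diophantine; see \cite{GS,O} for extensions, including the Brjuno condition. He asked for an almost complex version \cite[1993-25]{A2}. Linearization is then obstructed in infinite codimension \cite[\S5]{K}. In \S\ref{s3} we prove that the Nijenhuis tensor is the only obstruction: under the Brjuno condition a unique analytic change of coordinates gives $\kappa=0$.

Motivated by Moser's work \cite{Mo}, Kruglikov conjectured that a neighborhood of such a torus is foliated by PH-cylinders \cite{K}. Families of cylinders were constructed in \cite{K2}, where the foliation problem was left open. Even in complex surfaces a holomorphic foliation need not exist \cite{Mi}. In \S\ref{s4} we prove the conjecture in every finite smoothness class, with no arithmetic or smallness assumption, and disprove it in the class $C^\infty$. We do not decide when an analytic structure has an analytic foliation of this kind.

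Appendix~\ref{aA} contains a small divisor estimate, and Appendix~\ref{aB} the Floquet theory used in \S\ref{s4}.

\section{Radial tubular neighborhoods}\label{s1}

Denote by $\m$ the ideal of functions vanishing on $L$. \emph{Formal} objects are $\infty$-jets along $L$, and \emph{analytic} means real-analytic.

\begin{dfn}
A \emph{tubular map} is a germ along $L$ of a diffeomorphism $\vp:E\to M$, identical on $L$, whose differential along $L$ is complex linear and induces the identity on $E$. It is \emph{radial} if all the curves $\C\ni\zeta\mapsto\vp(\zeta v)$, $v\in E$, are PH.
\end{dfn}

Fix a linear connection on $M$, analytic if $J$ and $L$ are, and write $\vp(v)=\exp_x\Xi(v)$ for $v\in E_x$. Let $w$ be complex linear coordinates in the fibers. Expand $\Xi=\sum\Xi_{pq}$, where $\Xi_{pq}$ has bidegree $(p,q)$ in $(w,\bar w)$ and $T_xM$ is a complex space by means of $J(x)$. We call $\sum\Xi_{p0}$ the \emph{holomorphic part} of $\vp$. The operator $\bar e=\sum\bar w^\alpha\p_{\bar w^\alpha}$ multiplies terms of bidegree $(p,q)$ by $q$.

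\begin{theorem}\label{rad}
Let $h=\sum_{p\ge1}h_p$, where $h_p\in C^\infty(S^pE^*\otimes_\C TM|_L)$ and $h_1$ splits the projection $TM|_L\to E$.
\begin{enumerate}
\item There is a unique formal radial tubular map with holomorphic part $h$.
\item It converges if $J$, $L$ and $h$ are analytic.
\item For $1\le k<\infty$ its $k$-jet is that of a radial tubular map of class $C^k$. If $\op{codim}_\C L=1$, this map can be taken $C^\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the chart $\exp_x$, PH-curves satisfy $u_{\bar\zeta}=Q(x,u)\overline{u_\zeta}$, where $Q$ is a matrix function with $Q(x,0)=0$. So $\vp$ is radial iff $\bar e\,\Xi=Q(x,\Xi)\,\bar e\,\bar\Xi$. The right side has no terms with $q=0$, and the condition becomes
\begin{equation}\label{fix}
\Xi=h+\bar e^{-1}\bigl(Q(x,\Xi)\,\bar e\,\bar\Xi\bigr).
\end{equation}
The terms of degree $m$ on the right involve only terms of $\Xi$ of degree less than $m$. This proves 1.

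For 2, take local analytic trivializations and a small conjugation invariant complex neighborhood $B$ of a point of $L$. For series with coefficients holomorphic in $B$ put
$$\Bigl\|\sum f_{\alpha\beta}(x)w^\alpha\bar w^\beta\Bigr\|=\sum\sup_B|f_{\alpha\beta}|\,\rho^{|\alpha|+|\beta|}.$$
This is a Banach algebra norm, preserved by conjugation. If two monomials $f,g$ have degrees $q_1\ge0$ and $q_2>0$ in $\bar w$, then $\bar e^{-1}(f\,\bar eg)=\frac{q_2}{q_1+q_2}fg$. Hence $\|\bar e^{-1}(f\,\bar eg)\|\le\|f\|\,\|g\|$ for all $f,g$. Since $\|h\|=O(\rho)$ and $Q(x,0)=0$, the right side of (\ref{fix}) is a contraction of the ball $\|\Xi\|\le2\|h\|$ for small $\rho$.

For 3 we use the method of \cite{NW}. Let $T$ be the Cauchy--Green operator of the unit disk $\Delta$. Let $T_kf$ be $Tf$ minus the terms $\zeta^j$, $j\le k$, of its Taylor series at $0$. In $C^{k+1,1/2}(\bar\Delta,T_xM)$ consider the equation
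$$u(\zeta)=\sum_{p\le k}h_p(\zeta v)+T_k\bigl(Q(x,u)\overline{u_\zeta}\bigr),\qquad v\in E_x.$$
By the implicit function theorem it has a unique small solution $u_v$ for $v$ near the zero section. This is a PH-disk, and by elliptic regularity it is jointly smooth in $\zeta\in\Delta$ and $v$. Uniqueness gives $u_{e^{it}v}(\zeta)=u_v(e^{it}\zeta)$.

Choose a Hermitian metric on $E$ whose unit sphere bundle $S$ lies in this neighborhood, and put $\Xi(\zeta v)=u_v(\zeta)$ for $v\in S$. The Taylor polynomial of $u_v$ of degree $k$ obeys the recursion (\ref{fix}), so it equals $\Xi^k(\zeta v)$, where $\Xi^k$ is the $k$-jet of the formal solution. Thus $(\Xi-\Xi^k)(tv)$, $t\ge0$, is $t^{k+1}$ times a smooth function of $(t,v)$. Each derivative in $w$ costs one power of $t$, so $\Xi-\Xi^k$ is $C^k$ with zero $k$-jet. If $E$ has rank one, the map $(\zeta,v)\mapsto\zeta v$ is a submersion and $\Xi$ is smooth.
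\end{proof}

The restriction on the codimension in part 3 is needed.

\begin{ex}
Let $B_j\subset\C^2$, for large $j$, be the ball with center $p_j=2^{-j}(1,1/j)$ and radius $2^{-j}j^{-3}$. Let $\vartheta\ge0$ be a smooth function supported in $\{0\}\cup\bigcup B_j$ and positive at each $p_j$. Define $J$ on $\C^2(w)\times\C(t)$ by the $(1,0)$-forms $dw_1$, $dw_2$, $dt-\vartheta(w)\,d\bar w_1$, and let $L=\{w=0\}$.

Suppose there is a smooth radial tubular map, and let $(W,T)$ be its restriction to one fiber. Then $W(v)=v+O(|v|^2)$. On each line $v=(\zeta,\sigma\zeta)$ the map $W$ is holomorphic and $T_{\bar\zeta}=\vartheta(W)\overline{\p_\zeta W_1}$. Since $\vartheta$ is flat at $0$, the Taylor series of $T$ on this line is $H_\sigma=\sum c_m(\sigma)\zeta^m$, with polynomials $c_m$.

The points of $W^{-1}(B_j)$ have slopes $\sigma=1/j+O(j^{-3})$. So for small $\rho$ the disks $|\zeta|\le\rho$ with $|\sigma|=1$ miss these sets, and $|c_m(\sigma)|\le C\rho^{-m}$ for $|\sigma|=1$. By the maximum principle, $H_\sigma$ converges in $|\zeta|<\rho$ for all $|\sigma|\le1$.

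For large $j$ the line through $W^{-1}(p_j)$ meets no other $W^{-1}(B_i)$ in $|\zeta|<\rho$. On this line $T-H_\sigma$ is holomorphic outside a small disk $D\not\ni0$ and vanishes near $0$. Hence it vanishes outside $D$. The Stokes formula gives $\int_D\vartheta(W)\,d\bar W_1\wedge dW_1=0$, a contradiction.
\end{ex}

\section{Normal form of $J$ along a submanifold}\label{s2}

Let $J_0$ be the structure NB-I on $E$ from \cite[\S2]{K}. It equals $J|_L\oplus i$ in the splitting of $TE$ given by a complex linear connection. Theorem~\ref{main} uses only this property. Let $r$ be the radial field and $s=J_0r$ the field of rotations. Both preserve $J_0$.

For a tubular map $\vp$ we write $J$ in place of $\vp^*J$. Since $J=J_0$ along $L$, we have
\begin{equation}\label{cay}
J=(\1+\mu)J_0(\1+\mu)^{-1},\qquad \mu=(J_0+J)^{-1}(J_0-J),
\end{equation}
where $\mu$ is $J_0$-antilinear and vanishes on $L$. The map is radial iff $Jr=s$, that is, iff $\mu r=0$.

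On antilinear endomorphisms define $\bar e=\frac12({\cal L}_r+J_0{\cal L}_s)$, where $\cal L$ is the Lie derivative. Use a frame consisting of horizontal lifts and constant vertical fields. The former commute with $r$ and $s$, while the latter satisfy $[r,V]=-V$, $[s,V]=-J_0V$. It follows that $\bar e$ multiplies the part of $\mu(X)$ of bidegree $(p,q)$ by $q$ if $X$ is horizontal, and by $q+1$ if $X$ is vertical. The component of $\mu$ in $\op{Ker}\bar e$ is therefore a series
$$\kappa=\sum_{p\ge1}\kappa_p,\qquad\kappa_p\in\Omega^{0,1}\bigl(L;S^pE^*\otimes_\C(TL\oplus E)\bigr).$$
We call it the \emph{holomorphic part} of $\mu$. On series with no holomorphic part, $\bar e$ has an inverse, which preserves convergence.

\begin{theorem}\label{main}
For any formal or analytic radial tubular map, $J$ is given by {\rm(\ref{cay})} with
\begin{equation}\label{nf}
\mu=\kappa-\tfrac14\,\bar e^{-1}\nu,\qquad \nu=(\1-\mu)\,N_J\bigl(r,(\1+\mu)\,\cdot\,\bigr).
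\end{equation}
Moreover:
\begin{enumerate}
\item The series $\kappa$ and the tensor $N_J(r,\cdot)$ determine $J$. The $k$-jet of $J$ along $L$ is determined by $\kappa_1,\dots,\kappa_k$ and the $(k-1)$-jet of $N_J$.
\item The data $(\kappa,\nu)$ are free. Let $\kappa,\nu$ be formal (analytic) antilinear endomorphisms vanishing on $L$, such that $\bar e\kappa=0$, $\nu(r)=0$ and $\nu$ has no holomorphic part. Then they come from a unique formal (analytic) structure with $Jr=s$ and $J=J_0$ along $L$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{rad}, every smooth $J$ has such a formal normal form and every analytic pair $(J,L)$ has a convergent one. The normalizing maps are parametrized by $h$.

\medskip
\begin{proof}
Since $Jr=s$, the definition of the Nijenhuis tensor gives
$$N_J(r,\cdot)={\cal L}_sJ-J{\cal L}_rJ.$$
From (\ref{cay}) and $\mu J_0=-J_0\mu$ we get $(\1-\mu)J=J_0(\1-\mu)$. Differentiating (\ref{cay}) along a field $X$ that preserves $J_0$, we obtain
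$$(\1-\mu)({\cal L}_XJ)(\1+\mu)=(\1-\mu)({\cal L}_X\mu)J_0-J_0(\1-\mu){\cal L}_X\mu=-2J_0{\cal L}_X\mu.$$
Hence $\nu=-2J_0{\cal L}_s\mu-2{\cal L}_r\mu=-4\bar e\mu$, which is (\ref{nf}).

As $N_J(r,\cdot)$ vanishes on $L$, the terms of degree $k$ in $\nu$ involve only the $(k-1)$-jets of $\mu$ and $N_J$. Induction on $k$ proves 1.

For 2, define $\mu=\kappa-\frac14\bar e^{-1}\nu$. The operator $\bar e^{-1}$ divides the terms of bidegree $(p,q)$ with vertical argument by $q+1$. Substituting $r$ turns them into terms of bidegree $(p,q+1)$. So $\nu(r)=0$ is equivalent to $\mu r=0$. Then (\ref{cay}) defines a structure with $Jr=s$, and by the computation above its data are $(\kappa,\nu)$.
\end{proof}

To first order, (\ref{nf}) reads
\begin{equation}\label{one}
J=J_0+J_0N_J(r,A\cdot)-2J_0\kappa_1\mod\m^2,
\end{equation}
with $A=\frac12$ on horizontal and $A=\frac14$ on vertical vectors. The $E$-valued part of $\kappa_1$ vanishes for our choice of $J_0$. Indeed, adding it to $J_0$ as in (\ref{one}) gives the normally integrable form of the structure NB-II, and this form is NB-I \cite[\S3]{K}.

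\begin{cor}\label{jets}
Let $L$ be PH for $J_1$ and $J_2$. Suppose that $J_1=J_2$ and $N_{J_1}=N_{J_2}$ modulo $\m^k$, where $k\ge1$. Let $d$ be the term of degree $k$ of $J_1-J_2$, restricted to arguments in $TL$. Then $d\in\Omega^{0,1}(L;S^kE^*\otimes_\C TM|_L)$. A diffeomorphism $\psi=\op{id}\bmod\m^{k+1}$ with $\psi^*J_2=J_1\bmod\m^{k+1}$ exists iff $d=0$.
\end{cor}

\begin{proof}
If $\psi=\op{id}\bmod\m^{k+1}$, then $d\psi-\1\in\m^k$, and its term of degree $k$ vanishes on the $J_2$-invariant subspace $TL$. So replacing $J_2$ by $\psi^*J_2$ preserves the hypotheses and $d$. This proves necessity.

Take the radial maps $\vp_1,\vp_2$ of $J_1,J_2$ with the same $h$. By (\ref{fix}) they agree modulo $\m^{k+1}$. After replacing $J_2$ as above we may thus assume that $\vp_1$ is formally radial for both structures. Use the same $J_0$ for both. The two tensors $\nu$ then agree modulo $\m^{k+1}$. By (\ref{nf}), $J_1-J_2$ equals $-2J_0$ times the difference of the terms $\kappa_k$, modulo $\m^{k+1}$. Both remaining claims follow.
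\end{proof}

\begin{rk}\rm
For $k=1$ the $TL$-valued part of $d$ is not recorded by the normal bundle structures. Its vanishing should be included in the hypotheses of \cite[Theorem 19]{K}; compare the remark on the Nirenberg--Spencer class after that theorem. For instance, the $(1,0)$-forms $dz-w\,d\bar z$, $dw$ define an integrable structure on $\C^2$. Along $\{w=0\}$ it has the same values and the same normal bundle as the standard structure, but $d\ne0$.
\end{rk}

For compact $L$ the choice of $h$ can be reduced to finitely many parameters in each degree.

\begin{prop}
Let $L$ be compact. Fix $h_1$ and Hermitian metrics. There are operators $D_p$, $p\ge2$, on sections of $S^pE^*\otimes_\C(TL\oplus E)$, with the symbol of $\bar\p$, and a formal radial tubular map for which $D_p^*\kappa_p=0$ for all $p\ge2$. Given the preceding terms, $h_p$ is unique up to the finite-dimensional space $\op{Ker}D_p$. If $L$ is a curve, $\op{Ker}D_p^*$ is finite-dimensional too.
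\end{prop}

\begin{proof}
Identify $TM|_L$ with $TL\oplus E$ by $h_1$, and change $h_p$ by $\eta$. By (\ref{fix}), $\vp$ is composed with a map $\op{id}+\eta+O(|w|^{p+1})$. On horizontal arguments this changes $J$ by ${\cal L}_\eta J+O(|w|^{p+1})$, because $2p-1\ge p+1$. On such arguments ${\cal L}_\eta J=O(|w|^p)$. Its term of degree $p$ involves only the 1-jet (\ref{one}), which is fixed by $h_1$, and the derivatives of $\eta$ along $L$ enter only through $\bar\p\eta$.

So $\kappa_1,\dots,\kappa_{p-1}$ are unchanged, and $\kappa_p$ changes by $D_p\eta$ for an operator as stated, up to a nonzero constant factor. The symbol of $D_p$ is injective, and bijective if $L$ is a curve. Now apply the decomposition $\op{Im}D_p\oplus\op{Ker}D_p^*$ for $p=2,3,\dots$ in turn.
\end{proof}

\section{Neighborhoods of tori and Arnold's theorem}\label{s3}

From now on $\dim M=4$ and $L=\C/\Lambda$ is a PH-torus with $L\cdot L=0$. Then $(E,J_0)$ is a holomorphic line bundle of degree zero, so
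$$E=\C^2/\,(z,w)\sim(z+\gamma,\chi(\gamma)w),\qquad \chi(\gamma)=e^{i\langle\xi_0,\gamma\rangle},\quad\gamma\in\Lambda,$$
where $\langle\,,\rangle$ is the Euclidean product. By Theorem~\ref{rad} there is a smooth radial tubular map, which can be taken analytic if $J$ is. In its coordinates $\mu\p_{\bar w}=0$ and $\mu\p_{\bar z}=a\p_z+b\p_w$. Thus the $(1,0)$-forms of $J$ are
\begin{equation}\label{forms}
dz-a\,d\bar z,\quad dw-b\,d\bar z;\qquad a=O(|w|),\quad b=\beta(z)\bar w+O(|w|^2).
\end{equation}
Here $\beta(z+\gamma)=\chi(\gamma)^2\beta(z)$, and $\kappa$ consists of the terms of $a,b$ free of $\bar w$.

Let $\Lambda^*=\{\xi:\langle\xi,\Lambda\rangle\subset2\pi\Z\}$, and put
$$\ve_k=\min\bigl(1,\op{dist}(k\xi_0,\Lambda^*)\bigr),\qquad\omega(n)=\min_{1\le k\le n}\ve_k.$$
The \emph{Brjuno condition} is $\sum_m2^{-m}\log\omega(2^m)^{-1}<\infty$. It holds for all Diophantine $\chi$.

\begin{theorem}\label{arn}
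If $\chi$ has infinite order, there is a unique formal radial tubular map with $\kappa=0$, that is, with $a$ and $b$ divisible by $\bar w$. It converges if $J$ is analytic and the Brjuno condition holds.
\end{theorem}

So in this case the analytic germs are classified by the pairs $(a,b)$ divisible by $\bar w$, modulo the finite-dimensional automorphism group of the holomorphic bundle $E\to L$ (covering automorphisms of $L$). If $N_J=0$, then $a=b=0$ by (\ref{nf}), and we recover Arnold's theorem.

\medskip
\begin{proof}
Start from any coordinates (\ref{forms}), and use their flat connection in Theorem~\ref{rad}. For a tubular map $\vp=(Z,W)$, set $\bar w=0$ in the Taylor series of $Z,\bar Z,W,\bar W$. Denote the results by
\begin{equation}\label{four}
z+u,\qquad\bar z+\tilde u,\qquad w(1+v),\qquad w\tilde v.
\end{equation}
Here $u,\tilde u,v,\tilde v$ are series in $w$ without constant term, whose coefficients are functions of $z$.

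If $\vp$ is radial, then $\vp_*\p_w$ is annihilated by the $(0,1)$-forms. This gives the first line below. The condition $\kappa=0$ says that, for $\bar w=0$, the vector $\vp_*\p_{\bar z}$ is annihilated by the $(1,0)$-forms. This is the second line:
\begin{equation}\label{sys}
\begin{aligned}
w\p_w\tilde u&=\bar a\cdot w\p_wu, &\qquad (1+w\p_w)\tilde v&=(\bar b/w)\cdot w\p_wu,\\
u_{\bar z}&=a\,(1+\tilde u_{\bar z}), & v_{\bar z}&=(b/w)(1+\tilde u_{\bar z}).
\end{aligned}
\end{equation}
The functions $a,b,\bar a,\bar b$ are Taylor expanded, with the series (\ref{four}) as their arguments $z,\bar z,w,\bar w$. The first line determines $\tilde u,\tilde v$ from $u,v$. Hence, conversely, for any solution of (\ref{sys}) the radial map with holomorphic part $(u,w+wv)$ has $\kappa=0$. By Theorem~\ref{rad} it suffices to prove that (\ref{sys}) has a unique solution and that it converges.

The coefficients of $w^k$ in (\ref{sys}) give
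$$\tilde u_k=R_k^1,\qquad\tilde v_k=\tfrac k{k+1}\bar\beta u_k+R_k^2,\qquad\p_{\bar z}u_k=R_k^3,\qquad\p_{\bar z}v_k=\beta\tilde v_k+R^4_k,$$
where the $R_k^j$ depend on lower coefficients only. The last two equations concern sections of the nontrivial flat bundle with character $\chi^{-k}$, on which $\p_{\bar z}$ is invertible. This proves the formal statement.

For exponential sums $f=\sum f_\xi e^{i\langle\xi,z\rangle}$ define
\begin{equation}\label{wie}
\|f\|_j=\sum(1+|\xi|)^j e^{\sigma|\xi|}|f_\xi|,\qquad j=0,1.
\end{equation}
Both norms are submultiplicative, and $\|f_{\bar z}\|_0\le\|f\|_1$. For the character $\chi^{-k}$ we also have $\|f\|_1\le4\ve_k^{-1}\|f_{\bar z}\|_0$. If $J$ is analytic and $\sigma>0$ is small, the Taylor coefficients of $a,b$ of total order $n$ in the four arguments have norms at most $C^{n+1}$.

Let $X_k$ be the sum of the norms $\|\cdot\|_1$ of $u_k,\tilde u_k,v_k,\tilde v_k$, and $X(w)=\sum X_kw^k$. In the first line of (\ref{sys}), the factor $j\le k$ coming from $w\p_wu$ is compensated by the division by $k$ or $k+1$. Every term of the $R^j_k$ either comes with an explicit factor $w$ or is at least quadratic in the unknowns. We estimate $R^1_k,R^2_k$ in $\|\cdot\|_1$ and $R^3_k,R^4_k$ in $\|\cdot\|_0$. Since $\p_{\bar z}$ is inverted twice in succession, we get
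$$X_k\le\ve_k^{-2}\bigl[G(w,X(w))\bigr]_k,\qquad G(w,X)=\frac{C(w+X^2)}{1-C(w+X)},$$
where $[\,\cdot\,]_k$ is the coefficient of $w^k$.

As $G=G_X=0$ at the origin, the equation $Y=G(w,Y)$ has a convergent solution $Y=\sum_{k\ge1}Y_kw^k$. Each monomial of $[G(w,X(w))]_k$ is a product $X_{k_1}\cdots X_{k_l}$ with $k_i<k$ and $\sum k_i\le k$. By induction $X_k\le d_kY_k$, with $d_k$ as in Lemma~\ref{div}. That lemma gives $d_k\le C^k$, so the series converge.
\end{proof}

\begin{rk}\rm
The Brjuno condition is optimal among the characters with $\chi(1)=1$, $\chi(\tau)=e^{2\pi i\theta}$, where $\Lambda=\Z+\tau\Z$. If an irrational $\theta$ violates it, the formal linearization of $g(w)=e^{2\pi i\theta}w+w^2$ diverges \cite{Y}. For the suspension $(z,w)\sim(z+1,w)\sim(z+\tau,g(w))$, this linearization is the unique map of Theorem~\ref{arn}.
\end{rk}

\section{Foliations by pseudoholomorphic cylinders}\label{s4}

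Following \cite[\S5]{K}, a \emph{foliation by cylinders} is a foliation of a neighborhood of $L$ by PH-curves, with $L$ as a leaf, whose holonomy along some nonzero cycle is trivial. Leaves are allowed to close up into tori, as they do in the trivial bundle.

\begin{theorem}\label{fol}
Let $L$ be a PH-torus with $L\cdot L=0$ in a smooth almost complex 4-manifold. For every $k<\infty$, a neighborhood of $L$ has a foliation by cylinders of class $C^k$. If $\beta\not\equiv0$ or $\chi$ has infinite order, it can be chosen so that its holonomy is generated by a linear contraction and all other leaves are half-infinite cylinders converging to $L$.
\end{theorem}

By (\ref{forms}), a graph $w=f(z)$ is PH iff
$${\cal P}(f):=f_{\bar z}+a(z,f)f_z-b(z,f)=0.$$
The linearization is $Df=f_{\bar z}-\beta\bar f$. Given a basis of $\Lambda$, we rescale $z=x+iy$ so that the basis becomes $(1,\tau)$ with $\op{Im}\tau>0$. By functions on the cylinder ${\cal Z}=\C/\Z$ we mean functions with $f(z+1)=\chi(1)f(z)$. Consider the complexified equation
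\begin{equation}\label{dir}
f_{\bar z}=\beta g,\qquad g_z=\bar\beta f
\end{equation}
for pairs such that $f,\bar g$ are functions on $\cal Z$ and
\begin{equation}\label{flo}
f(z+\tau)=\lambda\chi(\tau)f(z),\qquad g(z+\tau)=\lambda\overline{\chi(\tau)}g(z).
\end{equation}
If there is a nonzero solution, we call $\lambda\in\C^*$ a \emph{multiplier} and $\delta=-\log|\lambda|/\op{Im}\tau$ an \emph{exponent}.

For fixed $\lambda$ this is an elliptic operator of index zero on the torus, so it is invertible unless $\lambda$ is a multiplier. If $\delta$ is not an exponent, these operators are invertible on the whole circle $|\lambda|=e^{-\delta\op{Im}\tau}$. The Fourier transform along the shifts by $\tau\Z$ then shows, as in \cite{T}, that
\begin{equation}\label{iso}
D:e^{-\delta y}H^{l+1}({\cal Z})\to e^{-\delta y}H^l({\cal Z})\quad\text{is an isomorphism.}
\end{equation}
The following lemma is proved in Appendix~\ref{aB}.

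\begin{lem}\label{lin}
Suppose that $\beta\not\equiv0$ or $\chi$ has infinite order, and let $k\ge1$. For a suitable basis of $\Lambda$ there is a solution $(f_0,g_0)$ of {\rm(\ref{dir}), (\ref{flo})}, with multiplier $\lambda_0$ and exponent $\delta_0>0$, such that:
\begin{enumerate}
\item $|g_0|<|f_0|$ everywhere;
\item the numbers $2\delta_0,\dots,k\delta_0$ are not exponents, and neither is $\eta\delta_0$ for some $\eta\in(k,k+1)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{fol}]
Let $k\ge1$ and $l=k+3$. Let $\vartheta$ be a cut-off function equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. The substitution $w\mapsto\ve w$ replaces $\cal P$ by ${\cal P}_\ve=D+{\cal N}_\ve$. The coefficients of ${\cal N}_\ve$ are $O(\ve)$, with all derivatives, for bounded $w$.

\smallskip
\emph{Case I: $\beta\not\equiv0$ or $\chi$ has infinite order.} We follow the scheme of the parameterization method \cite{CFL}. Call a family of functions $F(z,c)$ on $\cal Z$, $c\in\C$, \emph{equivariant} if $F(z+\tau,c)=\chi(\tau)F(z,\lambda_0c)$. Such a family is a map to $E$ from the flat bundle
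$${\cal V}={\cal Z}\times\C\,/\,(z+\tau,c)\sim(z,\lambda_0c),$$
which carries the norm $\rho=|c|e^{-\delta_0y}$. The family $F_1=cf_0+\bar c\bar g_0$ is equivariant and solves $DF_1=0$. By Lemma~\ref{lin} it is an isomorphism of real vector bundles.

For $m=2,\dots,k$ we add an equivariant term $F_m=\sum_{p+q=m}F_{pq}(z)c^p\bar c^q$ which cancels the error of degree $m$. This requires solving the inhomogeneous system (\ref{dir}) for $(F_{pq},\overline{F_{qp}})$ with $\lambda=\lambda_0^p\bar\lambda_0^q$. That number is not a multiplier, since $m\delta_0$ is not an exponent. So the solution exists and is unique, and uniqueness makes the solutions for $(p,q)$ and $(q,p)$ consistent.

Put $F(z,c)=\ve^{-1}\sum_{m\le k}F_m(z,\ve c)$. For $\rho\le2$ we have ${\cal P}_\ve(F)=O(\ve^k\rho^{k+1})$, with all derivatives in $z$. For each fixed $c\ne0$ consider on $\cal Z$ the equation
\begin{equation}\label{cor}
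Du=-\vartheta(\rho)\bigl({\cal P}_\ve(F)+{\cal N}_\ve(F+u)-{\cal N}_\ve(F)\bigr).
\end{equation}
Where $\rho\le1$ it says that ${\cal P}_\ve(F+u)=0$. We use the norms $\|\rho^{-\eta}u\|_{H^{l+1}}$ on the left and $\|\rho^{-\eta}\cdot\|_{H^l}$ on the right. By (\ref{iso}), $D^{-1}$ is bounded with a norm independent of $c$.

The first term on the right of (\ref{cor}) has norm $O(\ve^k)$, because $\eta<k+1$. The rest is $O(\ve)$-Lipschitz in $u$ on the unit ball, because $H^l$ is an algebra and $\rho\le2$ on the support of $\vartheta(\rho)$. Both bounds are uniform in $c$. So for small $\ve$ there is a unique solution $u(\cdot,c)$ in the unit ball. It is equivariant by uniqueness, and smooth in $c\ne0$ by the implicit function theorem.

For $|\lambda_0|\le|c|\le1$, the Sobolev inequality gives $|\p_z^i\p_c^ju|\le C\rho^\eta$ on all of $\cal Z$, for all real derivatives of order $i+j\le k$. By equivariance,
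$$|\p_z^i\p_c^ju|\le C|c|^{\eta-j}$$
for $z$ in a fundamental domain and small $c$. Since $\eta>k$, the function $u$ extends to $c=0$ as a $C^k$ function with zero $k$-jet. Thus $F+u:{\cal V}\to E$ is a $C^k$ diffeomorphism near the zero section. It takes the half-cylinders $\{c=\op{const},\ \rho<\rho_0\}$ to PH-curves. This is the required foliation.

\smallskip
\emph{Case II: $\beta\equiv0$ and $\chi$ has finite order.} The image of $\chi$ is cyclic, so we can choose the basis with $\chi(1)=1$. We use the center manifold construction, cf.\ \cite{VI}. Put ${\cal N}(f)=-\vartheta(|f|){\cal N}_\ve(f)$ and consider $f_{\bar z}={\cal N}(f)$ on $\cal Z$. Let ${\cal Z}_t=\{t\le y\le t+1\}$ and
$$|h|_{l,\eta}=\sup_{t\in\R}e^{-\eta|t|}\|h\|_{H^l({\cal Z}_t)}.$$

Define a right inverse $K$ of $\p_{\bar z}$ by Fourier series in $x$. On the zero mode we integrate from $y=0$. On the $n$-th mode we use the Green kernel decaying as $e^{-2\pi|ny|}$. Then
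$$|\nabla Kh|_{l,\eta}\le C|h|_{l,\eta}\quad(0\le\eta\le\pi),\qquad|Kh|_{l+1,\eta}\le C_\eta|h|_{l,\eta}\quad(0<\eta\le\pi).$$

Let $|h|_{l,0}\le1$ and $f=c+Kh$. Then $\nabla f$ is bounded in $H^l({\cal Z}_t)$. So on each ${\cal Z}_t$ either $|f|>2$ or $f$ is uniformly bounded in $H^{l+1}$. Therefore the map ${\cal N}:H^{l+1}({\cal Z}_t)\to H^l({\cal Z}_t)$ and each of its derivatives are $O(\ve)$ at $f$, uniformly in $t,c,h$. Put $\eta=\pi/(k+1)$. For small $\ve$ the map $h\mapsto{\cal N}(c+Kh)$ preserves the ball $|h|_{l,0}\le1$ and contracts it in the complete metric $|\cdot|_{l,\eta}$.

The iterates $h_0=0$, $h_{n+1}={\cal N}(f_n)$, where $f_n=c+Kh_n$, are smooth in $c$. The derivative $\p_c^jh_{n+1}$ is the sum of ${\cal N}'(f_n)\p_c^jf_n$ and of terms multilinear in lower derivatives of $f_n$, whose orders add up to $j$. By induction on $j$ and $n$,
$$|\p_c^jh_n|_{l,j\eta}\le C_j\ve\qquad(1\le j\le k+1).$$
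By the Arzel\`a--Ascoli theorem the limit $f(z,c)$ of $f_n$ is $C^k$. Also $f(z,0)=0$ and $\p_cf=\1+O(\ve)$ for $|y|\le2\op{Im}\tau$. So in this strip $c\mapsto f(z,c)$ is a diffeomorphism of $\C$.

The functions $f(\cdot,c)$ are exactly the solutions of at most linear growth with $|f_{\bar z}|_{l,0}\le1$. Indeed, for such a solution $f-Kf_{\bar z}$ is holomorphic on $\cal Z$ of at most linear growth, hence constant. This class is invariant under $f\mapsto\overline{\chi(\tau)}f(\cdot+\tau)$. So the graphs form a $C^k$ foliation of ${\cal Z}\times\C$ which descends to $E$. It is PH where $|w|<1$. Restrict it to the union of the graphs over the annulus $|y|<\op{Im}\tau$ with small $c$. Then each leaf is a cylinder or a torus.
\end{proof}

The smoothness in Theorem~\ref{fol} is optimal, even for small perturbations of a Diophantine linear model.

\begin{theorem}
Let $\chi$ be injective. There are smooth structures $J$ on $E$, arbitrarily $C^\infty$-close to $J_0$ and equal to it to infinite order along $L$, for which no neighborhood of $L$ has a $C^\infty$ foliation by cylinders.
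\end{theorem}

\begin{proof}
In a local chart $(z,w)$ let $B_j$, for large $j$, be the ball with center $(0,2^{-j})$ and radius $4^{-j}$. In (\ref{forms}) take $a=0$ and a small smooth $b$, supported in the closure of $\bigcup B_j$. We choose $b$ nonnegative in this chart and positive at the centers. It is flat along $L$.

Suppose there is a smooth foliation with trivial holonomy along $\gamma_0\ne0$. Its leaves lift to graphs $w=f(z,c)$, with $f(z,0)=0$ and
$$f(z+\gamma,c)=\chi(\gamma)f(z,R_\gamma c).$$
Here the $R_\gamma$ are commuting germs of diffeomorphisms and $R_{\gamma_0}=\op{id}$. Since $b$ is flat, the Taylor coefficients $f_{pq}(z)$ of $f$ in $(c,\bar c)$ are entire. We use the fact that a nonzero entire function which is multiplied by constants under $\Lambda$ is a multiple of an exponential.

We have $|f_{10}|\ne|f_{01}|$ everywhere, so $f_{10}$ and $f_{01}$ are proportional by Liouville's theorem. After a real linear change of $c$, the linear term of $f$ is therefore $ce^{tz}$, and $dR_\gamma$ is multiplication by $\lambda_\gamma=e^{t\gamma}/\chi(\gamma)$. From $e^{t\gamma_0}=\chi(\gamma_0)\ne1$ we get $t\ne0$, so $|\lambda_\gamma|<1$ for some $\gamma$. By Sternberg's theorem \cite{St}, a smooth contraction germ without resonances is smoothly linearizable. So we may assume that this $R_\gamma$ is linear. The other germs commute with it, hence are linear too.

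Now $f_{pq}(z+\gamma)=\chi(\gamma)\lambda_\gamma^p\bar\lambda_\gamma^qf_{pq}(z)$. If $f_{pq}\ne0$, comparison of moduli shows that it is a multiple of $e^{(p+q)tz}$. Taking $\gamma=\gamma_0$ gives $\chi(\gamma_0)^{p+q-1}=1$, so $p+q=1$. Hence
$$f=ce^{tz}+u,\qquad u=O(|ce^{tz}|^n)\ \text{ for all }n,$$
on the half-cylinders $\{|ce^{tz}|<\rho_0\}\subset\C/\gamma_0\Z$.

Let $c$ range over a compact annulus in $\C^*$. If the leaf $c$ meets $B_j$ near $z=\gamma$, then $\lambda_\gamma c$ lies in a fixed set of diameter $O(4^{-j})$, at distance about $2^{-j}$ from $0$. This leaves a bounded number of classes $\gamma$ modulo $\gamma_0$, and a set of $c$ of area $O(4^{-j})$. By the Borel--Cantelli lemma almost every leaf meets only finitely many $B_j$. On the other hand, for each large $j$ an open nonempty set of leaves meets $B_j\cap\{b\ne0\}$.

Take a leaf with both properties. Then $u_{\bar z}=b(z,f)$ is supported in finitely many disjoint small disks around lattice points. Near the end of the cylinder $u$ is holomorphic and decays faster than any exponential, so it vanishes there. Hence it vanishes outside the disks. By the Stokes formula, $b(z,f)$ has zero integral over each disk inside the half-cylinder. But on one of them it has constant argument and is not identically zero, a contradiction.
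\end{proof}

\appendix
\section{Small divisors}\label{aA}

This is the counting argument of Siegel and Brjuno \cite{Si,Br}, in the form needed in \S\ref{s3}.

\begin{lem}\label{div}
Let $d_k=\ve_k^{-2}\max d_{k_1}\cdots d_{k_l}$, where $l\ge0$, $1\le k_i<k$ and $\sum k_i\le k$. Under the Brjuno condition, $d_k\le C^k$.
\end{lem}

\begin{proof}
The number $d_k$ is a product of factors $\ve_j^{-2}$ over the vertices of a rooted tree labelled by positive integers $j$. The root has label $k$. Each label exceeds every label of its children and is at least their sum.

Consider a set of vertices whose labels are at least $n$ and differ by at least $n$ along each branch. We claim that it has at most $2k/n$ elements. In the induced forest, subtract from each label the labels of its children. The differences are nonnegative and their sum is at most $k$. They are at least $n$ at the vertices with at most one child, and these make up at least half of the forest. This proves the claim.

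For $n=1$ we see that the tree has at most $2k$ vertices. Since $\ve_{i-j}\le\ve_i+\ve_j$, the claim also applies to the vertices with $\ve_j<\omega(n)/2$. Taking $n=2^m$ we get
$$\log d_k\le4k\Bigl(\log\frac2{\omega(1)}+\sum_{m\ge0}2^{-m}\log\frac2{\omega(2^{m+1})}\Bigr).$$
\end{proof}

\section{Floquet exponents}\label{aB}

Here we prove Lemma~\ref{lin}. Put $\Theta=\{\xi\in\R:e^{i\xi}=\chi(1)\}$, a coset of $2\pi\Z$.

If $\beta\equiv0$, the set of exponents is $\Theta$. Choose the basis with $\chi(1)^{k!}\ne1$, and take $f_0=e^{i\delta_0z}$, $g_0=0$ with a positive $\delta_0\in\Theta$. Then $m\delta_0\notin\Theta$ for $2\le m\le k$, and the lemma follows.

Now let $\beta\not\equiv0$, and let $B>0$ be twice the mean value of $|\beta|^2$. Choose the basis with $2\op{Re}\tau\notin\Z$. This is possible because otherwise the reflection in the first basis vector preserves $\Lambda$, and $\Lambda$ has finitely many linear symmetries. Below, $\zeta\in\C$ is the frequency of $e^{i\langle\zeta,z\rangle}$, and functions of $\zeta$ act as Fourier multipliers.

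\medskip
{\bf Location of the exponents.} Every large exponent has the form
\begin{equation}\label{asy}
\delta=\xi+B/\xi+O(\xi^{-2}),\qquad\xi\in\Theta.
\end{equation}
Such asymptotics are familiar for spectral curves of Dirac operators \cite{Ta}. We give a direct proof.

Write the solution as $e^{-\delta y}(U,V)$. The frequencies of $U$ and of $V$ lie in cosets of $\Lambda^*$, and those of $U$ have $\op{Re}\zeta\in\Theta$. The system (\ref{dir}) becomes
$$(\zeta-\delta)U=-2i\beta V,\qquad(\bar\zeta+\delta)V=-2i\bar\beta U.$$
By the symmetry $(f,g)\mapsto(\bar g,\bar f)$ we may assume that $\|V\|\le\|U\|=1$ in the normalized $L^2$ norm.

The weight $n(\zeta)=1+\min|\zeta\pm\delta|$ is 1-Lipschitz. So multiplication by $\beta$ is bounded in each norm $\|n^j\cdot\|$, uniformly in $\delta$. By induction the equations show that $\|n^jU\|$ and $\|n^jV\|$ are bounded for every $j$.

Let $\Pi$ be the projection to the frequencies with $\op{Re}\zeta\ge0$. If $\zeta$ and $\zeta+\zeta'$ are separated by the imaginary axis, then $n(\zeta)+|\zeta'|\ge\delta$. Hence the commutators of $\Pi$ with $\beta,\bar\beta$, applied to $U,V$, are $O(\delta^{-2})$. For $\op{Re}\zeta\ge0$ we have $|(\bar\zeta+\delta)^{-1}-(2\delta)^{-1}|\le n(\zeta)\delta^{-2}$. Thus in $L^2$
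$$\Pi V=-i\delta^{-1}\bar\beta\,\Pi U+O(\delta^{-2}),\qquad(\zeta-\delta)\Pi U=-2\delta^{-1}|\beta|^2\,\Pi U+O(\delta^{-2}).$$
Also $U-\Pi U=O(\delta^{-1})$, since $|\zeta-\delta|\ge\delta$ for $\op{Re}\zeta<0$. The frequencies are uniformly separated. So $\Pi U$ is, up to $O(\delta^{-1})$, a single harmonic $\zeta_0$ with a coefficient of modulus $1+o(1)$. Taking this harmonic in the last equation gives $\zeta_0-\delta=-B/\delta+O(\delta^{-2})$. The real part is (\ref{asy}).

\medskip
{\bf Construction of the solution.} Let $\Gamma$ be the coset of $\Lambda^*$ corresponding to the character $\bar\chi^2$ of $\bar\beta$. By the choice of the basis, $4\pi\notin\Lambda^*$. So at least one of any two consecutive $\xi\in\Theta$ satisfies $\op{dist}(-2\xi,\Gamma)\ge c_0$, where $c_0=\frac12\op{dist}(4\pi,\Lambda^*)$. For such a large $\xi$ we seek
$$(f_0,g_0)=e^{i\xi x-(\xi+t)y}(U,V).$$
Here $t\in\C$ is small, $U$ is periodic with mean 1, and $V$ has frequencies in $\Gamma$. Such a pair satisfies (\ref{flo}), and (\ref{dir}) becomes
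$$(\zeta-t)U=-2i\beta V,\qquad(\bar\zeta+2\xi+t)V=-2i\bar\beta U.$$

For $\zeta\in\Gamma$ and $|t|\le c_0/2$ we have $|\bar\zeta+2\xi+t|^{-1}\le C(1+|\zeta|)/\xi$, and the same bound holds for the derivative in $t$. Use the norms (\ref{wie}) with $\sigma=0$. The second equation defines $V=V(U,t)$. For $\|U-1\|_1\le1$, its norm $\|V\|_0$ and its Lipschitz constant are $O(1/\xi)$. The first equation then reads
$$t=2i(\beta V)_0,\qquad U_\zeta=-2i(\beta V)_\zeta/(\zeta-t)\quad(\zeta\ne0).$$
This is a contraction in $(U,t)$. Its fixed point has $t,\ \|U-1\|_1,\ \|V\|_0=O(1/\xi)$, and it is smooth by ellipticity. Hence $|g_0|<|f_0|$. The exponent $\delta_0=\xi+\op{Re}t$ satisfies (\ref{asy}) with this $\xi$.

\medskip
{\bf Absence of resonances.} Suppose that $m\delta_0$ is an exponent for some $2\le m\le k$. By (\ref{asy}),
$$m\xi+mB/\xi=\xi'+B/\xi'+O(\xi^{-2}),\qquad\xi'\in\Theta.$$
The difference $m\xi-\xi'$ lies in a fixed coset of $2\pi\Z$ and is $O(1/\xi)$, so it vanishes for large $\xi$. Then $(m-1/m)B=O(1/\xi)$, which is impossible for large $\xi$.

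Finally, by (\ref{asy}) the long interval $(k\delta_0,(k+1)\delta_0)$ contains numbers which are not exponents. This proves Lemma~\ref{lin}.\hfill$\square$

\end{document}
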